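\documentclass{article}

\usepackage[dvipsnames]{xcolor}
\usepackage[margin=1.2in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true, linkcolor=blue, citecolor=red]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{fact}[thm]{Fact}
\newtheorem{cor}[thm]{Corollary}

\newcommand{\surface}{\mathbb{S}}
\newcommand{\M}{\mathbb{M}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\defn}[1]{\textcolor{purple}{\emph{#1}}}
\DeclareMathOperator{\gen}{gen}
\DeclareMathOperator{\crs}{cr}
\DeclareMathOperator{\mincr}{mincr}

\title{The facewidth that forces a spanning sphere with holes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Write $\surface_g$ for the sphere with $g$ holes. We show that the least facewidth which forces a triangulation of a surface of Euler genus $g$ to contain a spanning triangulated $\surface_g$ is $g^{1/6+o(1)}$, whether or not the surface is orientable. The previous bound, due to Clinch et al., was superexponential and applied only to orientable surfaces. The main step is to prove that, for every graph embedded in the surface, there are disjoint circles which cut the surface into a sphere with holes and cross each edge at most $g^{1/6+o(1)}$ times. This exponent is also best possible.
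\end{abstract}

%============================================================================
\section{Introduction}
%============================================================================

Let $\surface_k$ be the sphere from which $k$ open disks with disjoint closures have been deleted. A \defn{triangulation} of a closed surface $\M$ is a simple graph embedded in $\M$ so that every face is a disk bounded by three edges. It contains a \defn{spanning triangulated $\surface_k$} if some union of closed faces is homeomorphic to $\surface_k$ and includes every vertex. Its \defn{facewidth} is the least number of points in which it is met by a noncontractible circle. For a triangulation, this is also the length of a shortest noncontractible cycle. The \defn{Euler genus} of $\M$ is $2-\chi(\M)$. Other terminology follows~\cite{MT}.

Triangulations of the projective plane always contain a spanning triangulated $\surface_1$, and those of the torus always contain a spanning triangulated $\surface_2$. Both results were proved by Nevo and Tarabykin~\cite{NT}, and the first independently by Nakamoto and Nozawa (see~\cite{Clinch}). Clinch, Dewar, Fuladi, Gorsky, Huynh, Kastis, Nakamoto, Nixon and Servatius~\cite{Clinch} conjectured that a spanning triangulated $\surface_g$ exists in every triangulation of Euler genus $g$. They showed that fewer than $g$ holes do not suffice in general, and they obtained the following partial result.

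\begin{thm}[\cite{Clinch}] \label{thm:old}
For some $\gamma(h) \in O(h \cdot 2^h \cdot (2h-1)!!)$, every triangulation of facewidth at least $\gamma(h)$ of the orientable surface with $h$ handles contains a spanning triangulated $\surface_{2h}$.
\end{thm}

We determine the facewidth that is needed up to a factor $g^{o(1)}$, for all surfaces.

\begin{thm} \label{thm:upper}
There is a function $w(g)=g^{1/6+o(1)}$ such that every triangulation of facewidth at least $w(g)$ of a closed surface of Euler genus $g \geq 3$ contains a spanning triangulated $\surface_g$.
\end{thm}

\begin{thm} \label{thm:lower}
There is a constant $c>0$ such that every closed surface of sufficiently large Euler genus $g$ has a triangulation of facewidth at least $cg^{1/6}$ which contains no spanning triangulated $\surface_k$, for any $k$.
\end{thm}

In particular, the conjecture of~\cite{Clinch} is false, and no constant lower bound on the facewidth repairs it. We do not know whether the $o(1)$ in Theorem~\ref{thm:upper} can be removed.

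Most of the paper is devoted to a statement about curves. A \defn{cut system} of a closed surface of Euler genus $g$ is a set of disjoint circles which cut it into $\surface_g$.

\begin{thm} \label{thm:cut}
Let $G$ be a graph cellularly embedded in a closed surface $\M$ of Euler genus $g$. Then $\M$ has a cut system which avoids the vertices of $G$ and crosses each edge at most $g^{1/6+o(1)}$ times.
\end{thm}

The exponent $1/6$ first appeared as a lower bound. Guth, Parlier and Young~\cite{GPY} showed by counting that pants decompositions of random surfaces of genus $g$ and area $O(g)$ have total length at least $g^{7/6-o(1)}$; see also~\cite{CHM}. Our proof of Theorem~\ref{thm:lower} adapts their idea. Upper bounds have been considerably larger. The canonical loops of Lazarus, Pocchiola, Vegter and Verroust~\cite{LPVV} cross each edge $O(g)$ times. Very recently, Parlier~\cite{Parlier} proved that closed hyperbolic surfaces have cut systems of total length $O(g^{3/2}\sqrt{\log g})$. Theorem~\ref{thm:cut} improves this to $g^{7/6+o(1)}$ (Corollary~\ref{cor:hyp}). For cut systems made of disjoint cycles of a triangulation, facewidth exponential in $g$ was known to suffice~\cite{Thomassen,AHR}.

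The proof of Theorem~\ref{thm:cut} has three stages. There are $g^{(1+o(1))g}$ cubic graphs with $O(g)$ vertices embedded in Euler genus $g$. In Section~\ref{sec:many} we construct $g^{(1-o(1))g}$ of them which satisfy the theorem. In Section~\ref{sec:random} we use these to show that a random embedded graph satisfies the theorem once a few edges are added. In Section~\ref{sec:all} we cut an arbitrary embedded graph into pieces which individually look random, and we find the additional edges inside the graph itself. Theorems~\ref{thm:upper} and~\ref{thm:lower} are proved in Sections~\ref{sec:facewidth} and~\ref{sec:lower}.

\subsection{Motivation}

Spanning planar subsurfaces arose in rigidity theory. Let $c_2(G)$ be the least number of distinct vertex positions in an infinitesimally rigid framework of $G$ in the plane. Kir\'aly~\cite{Kir} proved that $c_2(G) \leq 26$ for planar Laman graphs, and a triangulated sphere with holes has a spanning planar Laman subgraph (see~\cite{NT,Clinch}). Theorem~\ref{thm:upper} therefore gives the following.

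\begin{cor}
If $G$ is a triangulation of Euler genus $g \geq 3$ and facewidth at least $w(g)=g^{1/6+o(1)}$, then $c_2(G) \leq 26$.
\end{cor}

Nevo and Tarabykin~\cite{NT} asked whether every triangulation has a spanning planar Laman subgraph. We note that some hypothesis is needed here as well. The graph $K_{19}$ triangulates a surface with $114$ faces~\cite{Ringel}. Insert a vertex of degree three in each face. In a spanning subgraph of minimum degree two, each new vertex lies on a path of length two between old vertices, and each pair of old vertices is joined by at most two such paths. Planarity would give $114 \leq 2(3 \cdot 19-6)=102$.

%============================================================================
\section{Ribbon graphs}
%============================================================================

This section sets up the operations used throughout. Logarithms are natural, $\ell$ always denotes $\log n$, and $n$ is assumed to be large.

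A \defn{ribbon graph} $X$ is a graph, possibly with loops and parallel edges, thickened to a compact surface $\Sigma(X)$ in which vertices are disks and edges are bands. Its \defn{faces} are the boundary circles of $\Sigma(X)$. Ribbon graphs are oriented unless we say otherwise, and $\gen X$ is the total number of handles of $\Sigma(X)$.

A set of disjoint circles in $\Sigma(X)$ is \defn{planarizing} if it cuts $\Sigma(X)$ into planar pieces. The \defn{load} $\lambda(X)$ is the least $k \geq 1$ such that some planarizing set passes through each edge at most $k$ times. A minimal planarizing set does not disconnect a connected surface, since two planar surfaces glued along one circle form a planar surface. By duality, Theorem~\ref{thm:cut} therefore says that ribbon graphs of Euler genus $g$, orientable or not, have load at most $g^{1/6+o(1)}$.

Let $f(h)$ be the largest load of a ribbon graph with $\gen X \leq h$. The load does not decrease if we expand a vertex into a tree, delete an edge between distinct faces, delete a leaf, or suppress a vertex of degree two. Thus, for $h\geq1$, the value $f(h)$ is finite and is attained by a cubic ribbon graph with one face.

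We say that $Y$ is \defn{drawn in $X$ with congestion $k$} if $\Sigma(Y)$ is embedded in $\Sigma(X)$, with vertices inside vertices, so that the edges of $Y$ pass through each edge of $X$ at most $k$ times in total.

\begin{lem} \label{lem:complement}
If $Y$ is drawn in $X$ with congestion $k$, then $\lambda(X) \leq k\lambda(Y)+4kf(\gen X-\gen Y)$.
\end{lem}

\begin{proof}
Discard the components of $Y$ that lie inside a vertex of $X$. The complement of $\Sigma(Y)$ is then a ribbon graph $Z$, drawn with congestion $k+1$, and $\gen Z \leq \gen X-\gen Y$. Take planarizing sets for $Y$ and $Z$ together with the faces of $Y$.
\end{proof}

To add a \defn{tube} between two vertices is to join them by a path of length two, and to add a loop which crosses this path at its middle vertex. Cutting along the loop shows that the load does not increase. A graph with one face still has one face afterwards.

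A \defn{diagram} with $n$ chords consists of the cycle on $1,\dots,2n$ and a perfect matching of chords attached on its outer side, such that the outer side is a single face. It is a cubic ribbon graph with two faces and $n/2$ handles.

\begin{lem} \label{lem:todiagram}
Let $X$ be a connected ribbon graph with cycle rank $n$, with $O(n)$ edges, $\phi$ faces and maximum degree $\ell^{O(1)}$. We can associate with $X$ a diagram with $n+\phi-1+2\lceil n/\ell^2 \rceil$ chords and load at most $\ell^{O(1)}\lambda(X)$, so that each diagram arises from $e^{O(n)}$ graphs.
\end{lem}

\begin{proof}
While some vertex meets two faces, merge them by adding a loop at this vertex. The load increases by at most two in total, because we may cut along the faces of $X$. Next, partition the vertices into at most $n/\ell^2$ connected sets of radius $O(\ell^2)$. Join their centres by tubes in the pattern of a binary tree, and add further tubes at distinct vertices until there are $\lceil n/\ell^2\rceil$. There is now a spanning tree $T$ of depth $\ell^{O(1)}$. Listing the ends of the remaining edges in order around $T$ gives the diagram. It determines $X$ once we know the plane tree $T$ and the added edges.

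A planarizing set meets the disk $\Sigma(T)$ in disjoint arcs. Push these to the boundary of the disk, away from a point at the root. An arc is pushed over a corner only if it separates that corner from the root point, in which case it visits a vertex on the path of $T$ between them. There are at most $\ell^{O(1)}\lambda(X)$ such arcs.
\end{proof}

\subsection{Blocks}

A \defn{block} is a ribbon graph with $m$ distinguished vertices, called \defn{sheets} and labelled $1,\dots,m$, each having a \defn{mark} in one corner. The mark orders the half-edges at a sheet linearly. The product $xy$ identifies equally labelled sheets, placing the half-edges of $x$ before those of $y$. Note that $xy$ and $yx$ are the same ribbon graph, with different marks. We write $\deg x$ for the largest degree of a sheet, and $x^\pi$ for the block in which each label $v$ is changed to $\pi(v)$.

The \defn{track} of $v$ is the boundary arc that starts at the mark of $v$, leaves along the first half-edge, and stops at the next mark. The sheet where it stops is denoted by $\partial x(v)$. Multiplying permutations from left to right, we have $\partial(xy)=\partial x\,\partial y$. A block is \defn{closed} if $\partial x$ is the identity.

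A \defn{letter} is a block with one edge, which joins two distinct sheets. A \defn{word} is a product of letters, and a \defn{matching} is a word whose letters are disjoint. For a permutation $\sigma$, the block $[\sigma]$ has an edge from $v$ to $\sigma(v)$ for every $v$, with the outgoing half-edge first at each sheet. Thus $\partial[\sigma]=\sigma$. The blocks $[\sigma][\sigma^{-1}]$, and $uu$ for a matching $u$, are closed and planar.

\begin{fact} \label{fact:insert}
If $z$ is closed, then $\lambda(xzy) \leq \max\{\lambda(xy),\lambda(z)+2\}$.
\end{fact}

\begin{proof}
Cut along circles parallel to the faces of $z$. Each face carries at most one mark, so the pieces are $\Sigma(z)$, some annuli, and $\Sigma(xy)$ with a hole in each sheet.
\end{proof}

We say that $x$ can be \defn{replaced by $y$ at cost $k$} if some homeomorphism $\Sigma(x) \to \Sigma(y)$ preserving the orientation and the marks draws $x$ in $y$ with congestion $k$. This multiplies the load of any product containing $x$ by at most $k$, even when several disjoint factors are replaced at once.

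Suppose that each factor of $x=x_1\cdots x_k$ is given a \defn{level} in $\{1,\dots,R\}$. Let $P_i$ be the product, in order, of those $\partial x_j$ for which $j<i$ and $x_j$ has a higher level than $x_i$. The \defn{sorted product} $x'$ consists of the blocks $x_i^{P_i^{-1}}$, ordered by level and then by index. For fixed levels, sorting is a bijection on sequences of blocks, and $P_i$ is determined by the blocks of higher level in either product.

\begin{lem} \label{lem:sort}
The sorted product $x'$ can be replaced by $x$ at cost $O(R\deg x')$. If $R=2$, then $x$ can also be replaced by $x'$ at this cost.
\end{lem}

\begin{proof}
Sliding the half-edges of $z$ back along the tracks of $y$ turns $yz$ into $z^{(\partial y)^{-1}}y$. This is the classical Hurwitz move. Use it to bring level $1$ to the left, then level $2$, and so on. At each stage we slide only along blocks that have not yet moved. A track is used by at most $\deg x'$ half-edges, and an edge lies on at most two tracks. So each stage adds at most $2\deg x'$ to the congestion. If $R=2$ there is one stage, and the reverse slides use the same tracks.
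\end{proof}

For $R=2$, we say that the blocks of level $1$ are \defn{gathered} on the left. Gathering on the right is the mirror image. In both cases the gathered blocks are relabelled and all other blocks are unchanged.

\subsection{Chains}

Let $y$ be a diagram in which some chords are \defn{selected}, and take the ends of these chords as sheets. Let $\gamma$ be the matching of selected chords, and let $a$ be the cyclic permutation of the sheets given by the cycle of $y$. Let $I$ be the block obtained from $y$ by deleting the selected chords and the cycle edge following each sheet. Then $y$ is drawn in $[a]I\gamma$ with congestion two, and the surfaces are the same. Since $y$ has one outer face, $a\,\partial(I\gamma)$ is again a cyclic permutation.

Given diagrams $y_1,\dots,y_r$ with equally many selected chords, we may therefore label their sheets in turn so that the cycle of $y_i$ gives $a_{i-1}$, where $a_i=a_{i-1}\partial(I_i\gamma_i)$. Their \defn{chain} is the closed block
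\[
[a_0]\,I_1\gamma_1\cdots I_r\gamma_r\,[a_r^{-1}].
\]

\begin{fact} \label{fact:chain}
The chain has load $O(r\max_i\lambda(y_i))$.
\end{fact}

\begin{proof}
Draw the copy of $[a_{i-1}]$ needed for $y_i$ along the tracks of the part of the chain preceding $I_i$. This draws all the diagrams disjointly with congestion $O(r)$. By Euler's formula they account for all the handles, so Lemma~\ref{lem:complement} applies.
\end{proof}

Finally, a set of sequences of length $n$ is \defn{regular} if there are numbers $d_1,\dots,d_n$ such that every prefix of length $j-1$ of a member extends to exactly $d_j$ prefixes of length $j$.

\begin{fact} \label{fact:regular}
Every set of sequences of length $n$ over an alphabet of size $n^{O(1)}$ has a regular subset of relative size $\ell^{-O(n)}$.
\end{fact}

\begin{proof}
For $j=n,\dots,1$, prune so that the number of extensions of each prefix of length $j-1$ is a power of two. Then keep the power that accounts for the most sequences.
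\end{proof}

%============================================================================
\section{Many diagrams of small load} \label{sec:many}
%============================================================================

Define the \defn{deficit} $\Delta$ of a family $A$ of diagrams with $n$ chords by $|A|=n^ne^{-\Delta n}$. The load of a family is the largest load of a member. Our goal in this section is the following.

\begin{prop} \label{prop:many}
For every $n_0$ there are $n=n_0^{1+o(1)}$ and a family of diagrams with $n$ chords which has deficit at most $3\ell^{0.9}$ and load at most $n^{1/6+o(1)}$.
\end{prop}

We obtain it by repeatedly trading load for deficit. Put $K=\lceil\exp(\ell^{0.1})\rceil$.

\begin{lem} \label{lem:round}
Let $A$ be a family with $n$ chords, load $\kappa$ and deficit $\Delta \geq 3\ell^{0.9}$. Then there is a family with $n'$ chords, where $n \leq n' \leq n\ell^{O(1)}$, which has load at most $\kappa K\ell^{O(1)}$ and deficit at most $\Delta-(3-o(1))\log K$.
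\end{lem}

\begin{proof}[Proof of Proposition~\ref{prop:many}]
We may assume that $n_0$ is even. Join the $n_0$ leaves of a binary tree in pairs by tubes, in all possible ways, and apply Lemma~\ref{lem:todiagram}. This gives a family of polylogarithmic load and deficit at most $\frac12\log n_0+O(1)$. Apply Lemma~\ref{lem:round} as long as possible. Each application increases $\log\kappa$ by at most $(1+o(1))\log K$ and $\log n$ by $o(\log K)$. The deficit is bounded below by a constant, so the values of $\log K$ sum to at most $(\frac16+o(1))\log n_0$.
\end{proof}

The idea behind Lemma~\ref{lem:round} is as follows. A cubic graph has about three edges for each independent cycle. We give each edge a length of order $K$ and fold the graph along its faces, which costs a factor of about $K$ in the load. If the folded graph nearly determines the original graph and its lengths, then the deficit drops by about $3\log K$. To make the folds recognizable, we take their pattern from members of $A$. These are rare enough that a wrong guess is unlikely to look like one of them.

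\subsection{Folding a block}

Set
\[
m=2n,\qquad r=\lceil\ell^2\rceil,\qquad q=3r+2,\qquad \Lambda=\ell^{0.3},\qquad N=N_0=2Kq+2.
\]
Let $L_i=\lfloor\Lambda N_{i-1}/q\rfloor$ and $N_i=N_{i-1}-L_i$, and let $D$ be least with $N_D \leq 2q^5$. Then $N_D \geq q^5$ and $D=O(q\log K/\Lambda)=O(q\ell^{-0.2})$.

Take a chain $[a_0]g_1\cdots g_r[a_r^{-1}]$ of members of $A$ with all chords selected, and expand each sheet into a path of $r+2$ cubic vertices. The edges of $[a_0]$ and $[a_r^{-1}]$ form two cycles of length $m$, each bounding a face. Call these edges \defn{light} and the others \defn{heavy}. The remaining $m$ faces are called \defn{rings}. Each ring has two light edges and $q$ heavy edges. Since no $a_j$ or $g_j$ has a fixed point, every vertex lies on three different faces.

Subdivide each heavy edge into a path of length between $K$ and $3K$, so that all rings have length $N$. The number of ways to do this is at least
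\begin{equation} \label{eq:lengths}
(K+1)^{qm/2}(qK+1)^{-m} \geq K^{(3r-1)n}.
\end{equation}
Indeed, this many vectors with entries in $\{0,\dots,K\}$ have the same sums on all rings. Subtract a fixed one of them from each, and add $2K$ to every entry.

Now place a mark in one corner of each ring. Formally, we attach a new sheet there by a pendant edge, which we ignore from now on. The result is a closed block $B$ of load $O(r^2\kappa)$, which we call a \defn{base}.

Draw an arc, called a \defn{rib}, across every edge of $B$. The ribs cut $\Sigma(B)$ into \defn{cells}, one for each vertex. A cell meets the boundary of $\Sigma(B)$ in two or three arcs, called \defn{gaps}. Starting at its mark, divide each ring into consecutive \defn{zones} containing $L_1,\dots,L_D$ rib ends, followed by the remaining $N_D$ rib ends.

Let $\gamma_1,\dots,\gamma_D$ be perfect matchings on the sheets, and put $W_i=\Sigma(\gamma_i\cdots\gamma_1B)$. By widening the bands of $\gamma_i$, we may obtain $W_i$ from $W_{i-1}$ by gluing initial segments of the tracks of $u$ and $v$, for every $uv \in \gamma_i$. Inductively, each track of $W_{i-1}$ is the part of a ring after its first $i-1$ zones, and we take the glued segments to be the $i$th zones. Two glued zones form an arc from the mark $u$ to the mark $v$, which represents the edge $uv$. We call it a \defn{seam}. Each mark of $W_i$ lies in $i+1$ gaps.

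In $W_i$ the ribs join up to form \defn{strands}, and the strands cut $W_i$ into \defn{regions}. The \defn{dual graph} has a vertex for each region and an edge for each strand. A \defn{node} is a mark or a cell of degree three. A region is \defn{good} if its cells are glued in the pattern of a tree, and it has at most $K$ cells and at most $\ell$ nodes. A good region is a disk with no closed strand on its boundary. Its degree in the dual graph is two if it has no nodes, and $O(Dz)$ if it has $z \geq 1$ nodes. A seam is \defn{bad} if it meets a region of $W_D$ which is not good.

A \defn{route} from a mark $u$ of $W_i$ is a nonbacktracking walk of length $L_i$ through good regions, starting at the region of $u$, together with a final mark in the last region. Its \defn{information} is the sum of the logarithms of the numbers of choices at its $L_i+1$ steps. By Kraft's inequality, a route of information $t$ can be specified with $O(t+1)$ bits, and at most $e^t$ routes from $u$ have information at most $t$. A \defn{candidate} is a route of information at most $\sqrt\ell$.

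\begin{lem} \label{lem:local}
Fix the subdivided graph, and choose the marks and $\gamma_1,\dots,\gamma_D$ independently and uniformly.
\begin{enumerate}
\item[(a)] The expected number of bad seams is $n^{o(1)}$.
\item[(b)] Fix a ring and an index $i$. Outside an event of probability $n^{-1/2}$, the seam on the $i$th zone of the ring follows a route in $W_i$ of information $O(Z\log\ell)$, where $Z$ is a random variable with $\E Z=O(\Lambda)$.
\item[(c)] If $L_i<K/2$, then also $\E Z^2=O(\Lambda^2)$. Moreover, outside the same event, distinct candidates from the first mark of this seam end at distinct marks.
\end{enumerate}
\end{lem}

\begin{proof}
We first work in an infinite model of $W_i$. Start with a copy of $B$ with random marks. To each unglued $j$th zone with $j \leq i$, glue the $j$th zone of a uniformly random ring in a fresh copy of $B$ with fresh random marks. Repeat this for ever. The dual graph is built by attaching copies of $B$ one at a time along paths. Hence each copy embeds in it, and every region has the pattern of a tree.

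A nonbacktracking walk in $B$ that leaves a zone and returns to it has length at least $K$. Indeed, it must traverse a whole heavy edge, the rest of the ring, or all but one edge of a light cycle. Every cycle of $B$ also has length at least $K$. By considering the last attached copy that a walk uses, we see that the dual graph has girth at least $K$. We also see that a shorter nonbacktracking walk cannot leave a copy through a zone and return.

Explore a region from gap to gap. On crossing a seam we reach a uniformly random gap on a ring of a new copy. Its cell has degree three with probability $(q+2)/N$. Every other gap of this cell lies on a light face or on a ring whose mark is unexposed. In the latter case it is unglued with probability $(N_i-1)/N$, and it contains a mark of $W_i$ with probability $(i+1)/N$. So the region is a branching process of unbranched runs of cells. The length of a run is dominated by a geometric variable of mean $2N/N_i$. A run ends at a node with probability $O(q/N_i)=O(q^{-4})$, and a node starts at most $q$ new runs.

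It follows that the region of a given cell or mark has at most $\ell$ nodes and $O(q\ell^2N/N_i) \leq K$ cells, with probability at least $1-n^{-10}$. It also follows that the descendants of one run contain $O(q/N_i)$ nodes in expectation, and that their number of gaps has $L^2$ norm $O(N/N_i)$.

Let $Z$ and $G$ be the numbers of nodes and gaps in the regions along the seam. These regions consist of the two end marks and the descendants of $O(L_i+D)=O(L_i)$ runs. Therefore
\[
\E Z=O(L_iq/N_i)=O(\Lambda), \qquad \|G\|_2=O(L_iN/N_i)=O(\Lambda N/q).
\]

Suppose that $L_i<K/2$. Expose the copies in breadth-first order. In each copy, first expose the mark of the ring through which it is entered, and then the other marks that are needed. When we reach a ring, the gaps to be examined on it are known, relative to the mark for an entry ring and relative to $B$ otherwise. They lie among $L_i+1$ consecutive gaps, so they produce at most two nodes. Each does so with conditional probability $O(q/N)$. Thus $Z$ is a sum of bounded increments whose conditional expectations sum to $S=O(1+qG/N)$. Since martingale differences are orthogonal, $\E(Z-S)^2=O(\E S)$. Hence $\E Z^2=O(\Lambda^2)$. Distinct candidates have distinct ends because the girth exceeds $2L_i$.

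It remains to transfer these conclusions to $W_i$, in which the rings are paired by independent uniform matchings. Explore the regions along the seam, and in case (c) those along the candidates, abandoning a region as soon as it fails to be good. This examines at most $K^{O(1)}e^{\sqrt\ell}=n^{o(1)}$ cells. In each copy, they lie within distance $K$ of the entry ring.

Call two rings close if some ring is within distance $K$ of both. Each ring is close to $n^{o(1)}$ others. Exposing matching edges only when they are needed, we can couple the two explorations until a new entry ring is close to an earlier one. This happens with probability $n^{-1+o(1)}$, which proves (b) and (c). The same coupling shows that a given cell lies in a good region of $W_D$ with probability $1-n^{-1+o(1)}$. There are $n^{1+o(1)}$ cells, so (a) follows.
\end{proof}

\begin{lem} \label{lem:fold}
The block $\gamma_D\cdots\gamma_1B$ can be replaced at cost $K\ell^{O(1)}$ by a block $W^*$ of maximum degree $\ell^{O(1)}$. If there are $b$ bad seams, then $W^*$ has $O(mq^5+bN)$ edges. From $W^*$ and $O(b\ell)$ further bits one can recover $W_D$ with its strands, marks and bad seams.
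\end{lem}

\begin{proof}
Slit each bad seam open from one end, leaving glued only a short piece that contains no rib end. Declare this piece to be an additional strand. Where a mark is split, keep one copy. The marked surface is unchanged up to homeomorphism. Each region is now a single cell or a part of a good region, so it is a disk with $\ell^{O(1)}$ sides. Let $W^*$ be the dual ribbon graph, with a pendant sheet at each mark.

Every strand borders a region and so has $O(K)$ ribs. Each rib is crossed by one edge of $B$. The edges of the matchings run along the seams, and at most $D+1$ edges have to be extended around any one slit to reach a mark. Hence each strand is crossed $O(KD)$ times. The number of edges follows by counting unglued rib ends. To recover $W_D$, specify the slits and close them.
\end{proof}

\subsection{Recovering the folds}

\begin{proof}[Proof of Lemma~\ref{lem:round}]
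List the chords of a diagram in order of their smaller ends. By Fact~\ref{fact:regular}, we may assume that $A$ is regular, at the price of $O(\log\ell)=o(\log K)$ in the deficit. Call the $j$th chord \defn{predictable} if $d_j \leq ne^{-\ell^{0.9}}$. At least $n\ell^{-0.1}$ chords are predictable, since otherwise $\Delta \leq 2\ell^{0.9}$.

\smallskip
\emph{The construction.} Write $n=s_1+\dots+s_c$, where $c=O(\ell^{0.1})$ and $1\leq s_j \leq n\ell^{-0.1}$. For each $j$, form a chain of $r$ members of $A$ with $s_j$ predictable chords selected. A \defn{test chain} is the disjoint union of these $c$ chains, with its $m$ sheets labelled uniformly at random. It has the form $[a]T_1\cdots T_r[a']$, where each $T_k$ is a product $I\gamma$ and $\gamma$ is a perfect matching.

Take $D$ test chains and $r$ bases. All members of $A$, subdivisions, marks and labellings are chosen independently and uniformly. Multiply the test chains, giving them increasing levels from left to right. This is the sorted form of a product in which all the blocks $[a]$ come first, then all the blocks $T_1$, then all the blocks $T_2$, and so on. Pass to that product by Lemma~\ref{lem:sort}. We call the $D$ blocks $T_k$ its $k$th row.

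Insert a base after each row, and gather the matchings $\gamma$ of the row on its right. With the test chains numbered $D,\dots,1$ from left to right, each row and its base now read
\[
I_D\cdots I_1\,\gamma_D\cdots\gamma_1\,B.
\]
Replace $\gamma_D\cdots\gamma_1B$ by $W^*$ in every row. Finally, suppress the vertices of degree two and apply Lemma~\ref{lem:todiagram}. By Facts~\ref{fact:insert} and~\ref{fact:chain} and Lemmas~\ref{lem:sort} and~\ref{lem:fold}, the resulting diagram $y$ has load at most $\kappa K\ell^{O(1)}$.

We have used $M=r(r+cD)=(1+o(1))r^2$ members of $A$. Before the last step, the graph has $O(m)$ faces and cycle rank $Mn+O(rm)$, and both numbers are independent of the random choices. So $y$ has a fixed number $n'=(1+O(\ell^{-2}))Mn$ of chords.

Consider one row. The labelling of the selected ends of $\gamma_i$ is the random labelling of the $i$th test chain, followed by a permutation that depends only on test chains of higher level. Hence these $D$ labellings are uniform, mutually independent, and independent of the members of $A$ and of the base. In particular, Lemma~\ref{lem:local} applies to each row.

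\smallskip
\emph{Decoding.} We claim that the $M$ members and the subdivisions can be recovered from $y$ and a string of expected length $o(n'\log K)$. With $O(n'\log\ell)$ bits in expectation, we can undo Lemma~\ref{lem:todiagram}, restore the vertices of degree two, identify the sheets and marks, and split the product into its factors.

We then treat the rows in order. Sorting the rows already decoded gives initial parts of all the test chains. Together with the blocks $I_j$ of the current row and $O(\ell)$ bits per member, this tells us the unselected chords of the members in this row. It also tells us which sheet of $\gamma_i$ corresponds to each selected end.

Recover $W_D$ and its bad seams by Lemma~\ref{lem:fold}. For $i=D,\dots,1$, we find the seams of $\gamma_i$ and cut along them to obtain $W_{i-1}$. A seam which is not bad runs through disks, so it is determined up to isotopy by its ends and its walk in the dual graph. It can always be described with $O(L_i\ell)=n^{o(1)}$ bits. The exceptional events of Lemma~\ref{lem:local} are therefore negligible.

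There are $O(q\log\Lambda/\Lambda)$ indices with $L_i \geq K/2$. For these we specify every route. By Lemma~\ref{lem:local}(b), the expected cost for the row is $O(mq\log^2\ell)$.

For each other index, treat the selected chords of each member in order. The smaller end $u$ of the next chord is known, and the earlier chords leave at most $ne^{-\ell^{0.9}}$ possibilities for its other end. We look for a candidate from $u$ ending at one of these. One bit says whether there is exactly one such candidate and it is the true seam. If not, we specify the route of the seam.

By Lemma~\ref{lem:local}(c), there are only two ways in which this search can fail. First, the true route may have information greater than $\sqrt\ell$. The expected cost of this case is $O(\E Z^2\log^2\ell/\sqrt\ell)=o(\Lambda)$. Second, a candidate may end at a possible but incorrect end. Condition on the members, the base, all the matchings of the row, and the sheet $u$. This fixes the candidates, of which there are at most $e^{\sqrt\ell}$. Each selected end of another chord is still labelled uniformly among $m-2$ sheets. So this case has probability $O(e^{\sqrt\ell-\ell^{0.9}})$, and it costs $O(\sqrt\ell)$ bits when the first case does not occur.

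After all seams are cut we have the base, and $O(r\ell)$ more bits give its members and its subdivision. The expected cost of a row is thus $O(mq\log^2\ell)+o(mD\Lambda)=o(mq\log K)$. This proves the claim.

\smallskip
Let $A'$ be the set of possible diagrams $y$. Comparing entropies and using~\eqref{eq:lengths}, we obtain
\[
\log|A'| \geq M\log|A|+r(3r-1)n\log K-o(n'\log K)=n'\bigl(\ell-\Delta+(3-o(1))\log K\bigr).
\]
Since $\log n'=\ell+O(\log\ell)$, the family $A'$ has the required deficit.
\end{proof}

%============================================================================
\section{The random case} \label{sec:random}
%============================================================================

A \defn{uniform word} has independent, uniformly random letters. In this section we show that a uniform word can be completed to a block of small load with few additional letters. Put $\eps=\exp(-(\log m)^{0.01})$.

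\begin{prop} \label{prop:random}
For every $m_0$ there are $m=m_0^{1+o(1)}$ and $k_0=m^{1+o(1)}$, with $k_0 \geq m/\eps$, such that the following holds. For a uniform word $E$ on $m$ sheets of any length up to $k_0$, there is a random word $\xi$ of expected length at most $\eps k_0$ such that $\xi E$ is closed. Moreover, with probability at least $1-m^{-2}$,
\[
\deg\xi \leq m^{o(1)} \qquad\text{and}\qquad \lambda(\xi E) \leq m^{1/6+o(1)}.
\]
\end{prop}

Throughout the section, $m=2n$, where $n$ comes from Proposition~\ref{prop:many}. A random word is \defn{$\Theta$-spread} if each letter, given the earlier ones, takes each value with probability at most $\Theta/\binom m2$. The \defn{depth} of a word is the greatest length of a subsequence in which consecutive letters share a sheet. It is at least the degree.

In a $\Theta$-spread word of length $k$, the expected number of such subsequences of length $d$ is at most $\binom kd(4\Theta/m)^{d-1}$. So if $\Theta=m^{o(1)}$ and $k\leq m^{1+o(1)}$, then the depth is $m^{o(1)}$ with probability at least $1-m^{-3}$. We use this for $m^{o(1)}$ words. All bounds on degrees and loads below are asserted outside the exceptional events.

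\begin{lem} \label{lem:edit}
Let $x$ and $y$ be words of equal length which differ in $k$ positions. Suppose that $\deg x$ and the depth of $y$ are at most $d$. In any product, we can change $x$ to $\xi y$, where $\xi$ is a word of length $2k$ and degree $O(d^2)$. This preserves $\partial$ and multiplies the load by $O(d^2)$, even when it is done in several disjoint factors at once.
\end{lem}

\begin{proof}
After each letter $x_i \neq y_i$, insert $y_iy_i$. Gather these letters $x_i$ and the first copies of the $y_i$ on the left. A gathered letter ends up at the sheet $v$ only if it meets the track of $v$ in $y$. That track visits at most $d+1$ sheets, each meeting at most $2d$ gathered letters. Now apply Fact~\ref{fact:insert} and Lemma~\ref{lem:sort}.
\end{proof}

The next lemma turns spread words into nearly uniform ones.

\begin{lem} \label{lem:riffle}
Let $x^1,\dots,x^R$ be independent $\Theta$-spread words of the same length, each with a distribution invariant under relabelling. Give $x^j$ level $j$, choose an interleaving of the levels uniformly at random, and let $x$ be the word whose sorted product is $x^1\cdots x^R$. Then $x$ is $\Theta$-spread. It can be coupled with a uniform word so that they differ in an expected proportion $O(\sqrt{\Theta/R})$ of the positions.
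\end{lem}

\begin{proof}
Suppose that $t$ positions remain, and condition on the earlier letters and their levels. Relative to the uniform distribution, the next letter has density $\sum_jp_j\varphi_j$. Here $p_j$ is the proportion of remaining positions of level $j$, and $\varphi_j \leq \Theta$ is the conditional density of the next letter of $x^j$, suitably relabelled. Thus $x$ is $\Theta$-spread.

The relabelling depends only on the interleaving and on $x^{j+1},\dots,x^R$. Given these, $\varphi_j$ has mean $1$ at every letter, by invariance. Hence the functions $\varphi_j-1$ are orthogonal in expectation, and
\[
\E\Bigl\|\sum_jp_j\varphi_j-1\Bigr\|_2^2 \leq \Theta\,\E\sum_jp_j^2 \leq \Theta\Bigl(\frac1R+\frac1t\Bigr).
\]
Couple each letter optimally with a fresh uniform letter, and sum the square roots of these bounds over $t$.
\end{proof}

Our last tool makes arbitrary matchings nearly spread by moving them through a uniform word. We follow one point at a time, as in the analysis of the swap-or-not shuffle~\cite{HMR}.

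\begin{lem} \label{lem:erase}
Let $J=J_1\cdots J_b$ be a fixed product of matchings, each covering at most $2m/3$ sheets, where $\exp(\ell^{0.99}) \leq b \leq m^{o(1)}$. Let $E$ be a uniform word whose length is $\Omega(\ell^{0.02}bm)$ and at most $m^{1+o(1)}$. Then $JE$ can be replaced at cost $m^{o(1)}$ by a random word which differs from an $e^{\sqrt\ell}$-spread word in an expected proportion $\exp(-\Omega(\ell^{0.02}))$ of the positions.
\end{lem}

\begin{proof}
Assign to each of the positions $1,\dots,|E|$ an independent uniform class in $\{1,\dots,2b\}$. By undoing a gathering on the right, replace $JE$ by
\[
E_1J_1E_2J_2\cdots E_bJ_b\,E_{b+1}\cdots E_{2b},
\]
where the length of $E_j$ is the size of class $j$. This is the sorted form of a word $E'J_1'\cdots J_b'$, in which the letters of $E'$ in class $j$ have level $2j-1$, and $J_j'$ has level $2j$. Pass to that word. For fixed classes, the map $E \mapsto E'$ is a bijection, so $E'$ is uniform and independent of the classes. The matching $J_j'$ is obtained from $J_j$ by applying, in order, the transpositions of $E'$ of class greater than $j$.

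Reveal $E'$. Then, for $j=1,\dots,b$, reveal the classes smaller than $j$, followed by the trajectories of the ends of $J_j$ one at a time. Consider one end. Let $X_t$ be its position after $t$ letters, and let $\mu_t$ be the distribution of $X_t$ given what has already been revealed. At all times, the same number $F \geq m/3$ of sheets are \defn{free}, that is, not occupied by earlier ends of $J_j$.

A letter of class at least $j$ joining two free sheets is skipped with conditional probability $p=1/(2b-j+1)$, independently of the other letters. Every other letter moves the free sheets in a known way. In particular, $\mu_t$ depends only on the first $t$ letters and their classes.

Say that step $t$ has type A if its letter joins $X_{t-1}$ to another free sheet and has class $j$. It has type B if the same holds with class greater than $j$, and type C otherwise. When $E'$ and the classes are regarded as random, the type of a step is independent of the past. Given type A or B, the other free sheet is uniform. So at a step of type A, B or C, the conditional expectation of $\mu_t(X_t)-1/F$ is multiplied by
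\[
p-\frac{1-p}{F-1},\qquad 1-p-\frac{p}{F-1},\qquad\text{or}\qquad 1,
\]
respectively. Given the types, with $a$ steps of type A, the final value of $\mu_t(X_t)$ therefore has expectation at most $1/F+b^{-a}$.

The number $a$ is binomial with mean $\Omega(\ell^{0.02})$. Hence $b^{-a} \leq 1/m$ except with probability $\exp(-\Omega(\ell^{0.02}))$. By Markov's inequality, the final value exceeds $e^{\sqrt\ell/3}/m$ with probability $\exp(-\Omega(\ell^{0.02}))$. Whenever this happens for an end of a letter, substitute a fresh uniform letter for it. The resulting word is $e^{\sqrt\ell}$-spread.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:random}]
Call a block \defn{cheap} if it is closed and has load at most $m^{1/6+o(1)}$. Each of the four steps below multiplies the load by $m^{o(1)}$. Put $r=\lceil\ell^{0.02}\rceil$ and $R=\lceil\exp(\ell^{0.99})\rceil$. The symbol $\xi$ denotes a word of degree $m^{o(1)}$ whose expected length is a proportion $\exp(-\Omega(r))$ of the current product. It may change from line to line.

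\smallskip
\emph{Step 1: a spread word followed by few matchings.} Take the family from Proposition~\ref{prop:many}, list the chords of each member in all possible orders, and pass to a regular subset. Then $d_j \leq 2n^2$ and $\prod_j d_j \geq n^{2n}e^{-O(n\ell^{0.9})}$. Call the $j$th chord \defn{thin} if $d_j<n^2\exp(-\ell^{0.96})$. Each member has $O(n\ell^{-0.06})$ thin chords.

Multiply $r$ chains, each made of $r$ independent uniform members with all chords selected. A cyclic permutation $a$ is the product of two matchings whose union is a path, and $[a]$ can be drawn around this path. By Lemma~\ref{lem:complement}, we may substitute such pairs of matchings at the ends of the chains. Gather these matchings and all thin chords on the right. The other chords form an $O(\exp(\ell^{0.96}))$-spread word $x$ of length $(1-o(1))r^2n$.

The thin chords of one chain now form a product $\theta$ of $r$ matchings. Together, the $r$ products $\theta$ cover $o(m)$ sheets. For each of them, insert $uu$ for a perfect matching $u$, and change $\theta uu$ to $u\theta^{u}u$. We choose the matchings $u$ so that the products $\theta^u$ cover disjoint sets of sheets. Gather the other matchings to the left of these products, leaving $x$ where it is. The products $\theta^u$ commute, so together they form a product of only $r$ matchings.

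After splitting every matching into two halves, we have a cheap word $xJ$. Here $J$ is a product of $O(r)$ matchings of fixed sizes, each covering at most $2m/3$ sheets.

\smallskip
\emph{Step 2: a uniform word followed by few matchings.} Multiply $R$ independent copies of $xJ$, each relabelled uniformly at random, and gather the copies of $J$ on the right. Apply Lemmas~\ref{lem:riffle} and~\ref{lem:edit} to the copies of $x$. We obtain a cheap word $\xi EJ$, where $J$ is a product of $b$ matchings with $R \leq b=O(Rr)$, and $E$ is uniform of length $\Omega(rbm)$.

\smallskip
\emph{Step 3: a spread word.} Multiply $R$ independent copies of $\xi EJ$ and gather the copies of $\xi$ on the left. This gives
\[
\xi\,E^1\,(J^1E^2)\,(J^2E^3)\cdots(J^{R-1}E^R)\,J^R.
\]
Each $E^{i+1}$ is independent of the first $i$ copies, so Lemma~\ref{lem:erase} applies to the brackets in turn. Use Lemma~\ref{lem:edit} to pass to the spread words that it provides, and to change $J^R$ into a fresh uniform word. We obtain a cheap word $\xi x$ in which $x$ is $e^{\sqrt\ell}$-spread.

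\smallskip
\emph{Step 4: a uniform word.} Multiply $R$ independent, uniformly relabelled copies of $\xi x$, gather the copies of $\xi$ on the left, and apply Lemmas~\ref{lem:riffle} and~\ref{lem:edit} again. This gives a cheap word $\xi E$, where $E$ is uniform of some fixed length $k_1$ with $m \leq k_1=m^{1+o(1)}$.

Let $k_0=\lceil 2k_1/\eps\rceil$. Cut a uniform word of length at most $k_0$ into pieces of length $k_1$ and a shorter remainder. Precede each full piece by its word $\xi$, and precede the remainder by its own reverse. The product is cheap by Fact~\ref{fact:insert}. Gathering the added letters on the left completes the proof.
\end{proof}

%============================================================================
\section{Arbitrary ribbon graphs} \label{sec:all}
%============================================================================

In this section we deduce Theorem~\ref{thm:cut}. Fix a small $\delta>0$. Given $n$, choose $m=n^{1-\delta+o(1)}$ as in Proposition~\ref{prop:random}, and now put $q=n/m$. Exponents written as $O(1)$ do not depend on $\delta$.

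\begin{lem} \label{lem:complete}
Consider disjoint cycles with at most $3n$ vertices in total, and a matching of chords attached on their outer sides. Suppose that the edges of the cycles are partitioned into $m$ paths of length $O(q)$, called \defn{windows}. We can delete one edge from each window, and at most $n/\ell$ chords, so that the following holds. Let $x^\circ$ be the block obtained by contracting the $m$ remaining paths to sheets, marked on their inner sides. Then there is a block $\xi$, with no vertices other than the sheets, such that
\[
\deg\xi=O(\eps q)\qquad\text{and}\qquad\lambda(\xi x^\circ) \leq n^{1/6}q^{O(1)}.
\]
\end{lem}

\begin{proof}
Delete a uniformly random edge from each window. Independently, add the chords in random order, stopping when at most $n/\ell$ remain. Let $x_k^\circ$ be the block formed by the first $k$ chords.

\smallskip
\emph{From chords to a word.} If the next chord joins two different tracks, slide its ends forward to the marks. This appends a letter to $x_k^\circ$. Let $x$ be the word formed by these letters.

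Whenever a step creates a face with no mark, cut along that face and cap both sides with disks. A chord which gives no letter either creates such a face or has an end on one. In both cases it changes the capped surface only by disks and spheres. By induction, the capped surface is $\Sigma(x)$ together with planar components. Consequently, for any block $\xi$, a planarizing set for $\xi x$ together with the circles we cut is planarizing for $\xi x^\circ$.

The tracks and unmarked faces of $x_k^\circ$ are obtained by cutting, at the deleted edges, the outer faces of the original cycles with $k$ chords. Those faces are independent of the deleted edges. So with probability $1-o(1)$, at all times, every track and unmarked face corresponds to $O(q\ell)$ cycle edges. While this holds, the next chord meets a given track or face with probability $O(q\ell^2/n)=O(\ell^2/m)$.

Divide the steps into batches of $s=\lfloor me^{-\sqrt\ell}\rfloor$ consecutive steps. With probability $1-o(1)$, the following three statements hold.
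\begin{itemize}
\item In each batch, the track or face containing any given side of an edge is met at most $\ell$ times.
\item The letters of each batch form a word of depth at most $\ell$.
\item At most $\eps n$ letters share a sheet with an earlier letter of their batch.
\end{itemize}
The first two follow from a union bound, and the third from Markov's inequality. Fix such an outcome. There are $q^{O(1)}$ batches, so the letters and the cut circles have congestion $q^{O(1)}$. Hence $\lambda(\xi x^\circ) \leq q^{O(1)}\lambda(\xi x)$ for every $\xi$.

\smallskip
\emph{Randomizing the word.} Let $t=\lfloor k_0/s\rfloor=m^{o(1)}$. Adding empty batches, arrange the batches in $t$ consecutive rows $\rho_1,\dots,\rho_t$ of $R=O(n/k_0)=O(\eps q)$ batches each. For independent uniform permutations $\sigma_j$, consider
\begin{equation} \label{eq:keys}
[\sigma_1]\rho_1[\sigma_2]\rho_2\cdots[\sigma_t]\rho_t.
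\end{equation}
Give the $k$th batch of each row level $k$, and give the blocks $[\sigma_j]$ level $R+1$. The sorted product has the form $y_1\cdots y_R[\sigma_1]\cdots[\sigma_t]$. For each fixed $k$, the $t$ batches of $y_k$ have been relabelled independently and uniformly.

The word $y_k$ has length at most $k_0$ and depth at most $t\ell$. A letter disjoint from the earlier letters of its batch is conditionally uniform among the letters avoiding at most $2s$ sheets. So we can couple each $y_k$ with a uniform word, with $O(\eps n)$ differences in total in expectation. By Proposition~\ref{prop:random} and Lemma~\ref{lem:edit}, we can fix the $\sigma_j$ and find words $\xi_k$ such that each $\xi_ky_k$ is closed and has load at most $m^{1/6+o(1)}$. The words $\xi_k$ have degree $m^{o(1)}$ and total length $O(\eps n)$.

Now start from
\[
\xi_1y_1\cdots\xi_Ry_R\,[\sigma_1]\cdots[\sigma_t][\sigma_t^{-1}]\cdots[\sigma_1^{-1}],
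\]
which has load at most $m^{1/6+o(1)}$ by Fact~\ref{fact:insert}. Gather the $\xi_k$ on the left, pass to~\eqref{eq:keys} by Lemma~\ref{lem:sort}, and gather the $[\sigma_j]$ to the left of the rows. Rotate the $[\sigma_j^{-1}]$ to the front. These operations cost $q^{O(1)}$ and give a product ending in $x$.

It remains to balance the degrees. Change each gathered word $\xi_k$ to $[\pi_k]\xi_k^{\pi_k}[\pi_k^{-1}]$, for independent uniform permutations $\pi_k$. This multiplies the load by $m^{o(1)}$. By Chernoff's bound, for some choice the block preceding $x$ has degree $O(\eps q+m^{o(1)}+R+t)=O(\eps q)$.
\end{proof}

In an expander, we can find the edges of $\xi$ inside a sparse subgraph that is set aside in advance. For this we need Haxell's matching theorem.

\begin{thm}[\cite{Haxell}] \label{thm:haxell}
Let $(\mathcal F_i)_{i \in I}$ be finitely many families of sets of size at most $k$. Suppose that, for every nonempty $I' \subseteq I$, no set of at most $(2k-1)(|I'|-1)$ elements meets all members of $\bigcup_{i \in I'}\mathcal F_i$. Then there are pairwise disjoint sets $F_i \in \mathcal F_i$.
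\end{thm}

\begin{lem} \label{lem:expander}
Let $X$ be a subcubic ribbon graph with $n$ vertices, in which at least $|U|/(2\ell)$ edges leave every set $U$ of at most $n/2$ vertices. Then $\lambda(X) \leq n^{1/6+O(\delta)}+O(f(O(n/\ell)))$.
\end{lem}

\begin{proof}
Divide a spanning tree into $\nu$ subtrees with $\Theta(\ell^4)$ vertices each, which we call \defn{parts}. Let $H$ consist of the tree and of each other edge independently with probability $1/\ell$. By Chernoff's bound and a union bound, we may assume that $H$ has cycle rank $O(n/\ell)$, and that $\Omega(\ell^2|U|)$ edges of $H$ leave every set $U$ of at most $\nu/2$ parts. Such a set then has at least $\psi|U|$ neighbouring parts, where $\psi=\ell^{-3}$. Add edges to $H$ as long as one joins two different faces of $H$. The cycle rank remains $O(n/\ell)$.

Draw a cycle parallel to each face of $H$, with one vertex for each half-edge of $X$ that the face passes. The edges outside $H$ are chords on the outer sides of these cycles, and no chord joins two cycles. This graph $Y_0$ is the complement of $H$, so $\gen X-\gen Y_0=O(n/\ell)$. A \defn{port} is a path of $\lceil\ell^{13}\rceil$ vertices in one of the cycles. Each of its vertices lies next to a vertex of $H$.

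\smallskip
\emph{Claim. Any pairing of disjoint ports can be realized by vertex-disjoint paths in $H$.}

For each pair, consider the paths of at most $\ell^5$ parts which join a part meeting one port to a part meeting the other. Take $j$ of the pairs, and a set $Z$ of at most $2\ell^5j$ parts. Since $j=O(n/\ell^{13})$, we have $|Z| \leq \psi\nu/10$.

Let $U$ be a maximal set of at most $\nu/2$ parts outside $Z$ which has at most $\psi|U|/2$ neighbours outside $Z$. Then $|U| \leq 2|Z|/\psi \leq \nu/5$. By maximality, balls in the complement of $Z \cup U$ grow by a factor $1+\psi/2$ until they have $0.3\nu$ parts. In the complement of $Z$, they continue to do so until they have more than $\nu/2$ parts. Thus any two parts outside $Z \cup U$ are joined by a path of $O(\ell^4)$ parts avoiding $Z$.

The parts in $Z \cup U$ account for $O(\ell^{12}j)$ vertices of ports. So for one of the $j$ pairs, both ports meet parts outside $Z \cup U$. Theorem~\ref{thm:haxell} now proves the claim.

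\smallskip
A component of $Y_0$ whose cycle is shorter than $3q$ has load at most $f(3q)\leq f(n/\ell)$. If the other cycles have total length less than $n/\ell$, discard them and apply Lemma~\ref{lem:complement}. Otherwise divide them into exactly $m$ windows, with lengths between $\Omega(q/\ell)$ and $O(q)$, and apply Lemma~\ref{lem:complete}.

Each window has room for $\deg\xi$ disjoint ports. Draw a path along the inner side of each window, and join it by an edge to the path of $x^\circ$ which starts in that window. Assign the half-edges of $\xi$ at this sheet to ports of the window in the correct order. Route the edges of $\xi$ through $H$ by the claim, and attach them to the inner paths.

Together with the short components, this gives a ribbon graph $Y$, drawn in $X$ with congestion $O(1)$. Deleting an edge removes at most one handle, so $\gen X-\gen Y=O(n/\ell)$. Apart from the short components, $Y$ becomes $\xi x^\circ$ when $m$ trees of size $O(q)$ are contracted. Hence $\lambda(Y) \leq n^{1/6}q^{O(1)}+f(n/\ell)$, and Lemma~\ref{lem:complement} finishes the proof.
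\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:cut}]
Let $X$ be a cubic ribbon graph with one face and $h$ handles. It has $n=4h-2$ vertices. While a component with more than $n/2$ vertices has a set $U$ of at most half its vertices with fewer than $|U|/\ell$ leaving edges, delete those edges. At most $n/\ell$ edges are deleted in all.

Components with at most $n/2$ vertices have at most $h/2+1$ handles, and Lemma~\ref{lem:expander} applies to a larger component. By Lemma~\ref{lem:complement} with $k=1$,
\[
f(h) \leq \max\{f(h/2+1),\,h^{1/6+O(\delta)}\}+O\bigl(f(O(h/\log h))\bigr).
\]
Induction gives $f(h)=O(h^{1/6+O(\delta)})$. As $\delta$ is arbitrary, $f(h) \leq h^{1/6+o(1)}$.

Now let $X$ be nonorientable of Euler genus $g$. We may assume that $X$ is subcubic. The mod $2$ homology class dual to the orientation character is represented by disjoint cycles of $X$. Cutting along them leaves an orientable ribbon graph, drawn with congestion two. So $\lambda(X) \leq 1+2f(g/2)$.
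\end{proof}

\begin{cor} \label{cor:hyp}
Every closed orientable hyperbolic surface of genus $g$ has a cut system of total length at most $g^{7/6+o(1)}$.
\end{cor}

\begin{proof}
By~\cite[Section~4.5]{Buser}, the surface contains a graph of total length $O(g)$ whose complement consists of disks and annuli. The faces of its ribbon graph, together with a planarizing set of load at most $f(g)$, cut the surface into planar pieces. Take a minimal subset with this property.
\end{proof}

%============================================================================
\section{The high facewidth case} \label{sec:facewidth}
%============================================================================

To obtain Theorem~\ref{thm:upper}, we must turn a cut system into disjoint cycles. For closed curves $C$ and $D$, let $\crs(G,D)$ be the number of times $D$ meets $G$. Let $\mincr(C,D)$ be the least number of crossings between curves homotopic to $C$ and $D$. We use the following special case of a theorem of Schrijver.

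\begin{thm}[\cite{Schrijver}] \label{thm:schrijver}
Let $G$ be cellularly embedded in a closed surface, and let $C_1,\dots,C_k$ be disjoint noncontractible circles. Suppose that $\crs(G,D)>\sum_i\mincr(C_i,D)$ for every closed curve $D$ which meets $G$. Then $G$ has vertex-disjoint cycles homotopic to $C_1,\dots,C_k$.
\end{thm}

The next lemma supplies a graph to which Theorem~\ref{thm:cut} can be applied. Its proof combines clustering by exponential shifts~\cite{MPVX} with the bound of~\cite{CEV} on the VC-dimension of balls in planar graphs.

\begin{lem} \label{lem:forest}
Let $G$ be a triangulation of Euler genus $g \geq 1$ and facewidth at least $w$. Then $G$ has a forest $F$ such that every closed walk of length $l \geq w$ is homotopic to one which uses edges outside $F$ only $O(l\log^2(gw)/w)$ times.
\end{lem}

\begin{proof}
Put $s=\lceil C\log(gw)\rceil$ for a large constant $C$, and let $R=w/20$ and $r=\lfloor R/s\rfloor$. If $r=0$, the empty forest will do.

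A breadth-first search tree has $g$ fundamental loops which cut the surface into a disk. Call their vertices \defn{centres}. They lie on $2g$ shortest paths, so a ball of radius $w$ contains $O(gw)$ centres. Give each centre $c$ an independent exponential variable $\theta_c$ of mean $r$. We wish to avoid the following events.
\begin{enumerate}
\item[(i)] For a centre $c$, we have $\theta_c>R$.
\item[(ii)] For a vertex $v$, more than $s$ of the values $d(v,c)-\theta_c$ with $d(v,c) \leq 2R$ lie within $2r$ of their minimum.
\end{enumerate}
These have probability at most $e^{-s}$ and $(1-e^{-2})^s$, respectively. For the second bound, condition on the $(s+1)$st smallest value and use memorylessness.

We claim that each $\theta_c$ occurs in only $(gw)^{O(1)}$ distinct events. The ball of radius $4R$ about $c$ lifts to the universal cover, so it is planar. For $v$ within distance $2R$ of $c$, event (ii) is determined by which balls of integer radius at most $2R$ about centres contain $v$. By the Sauer--Shelah lemma, it suffices to show that five balls in a planar graph cannot be shattered by vertices.

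Suppose that balls with centres $c_i$ and radii $t_i$ are shattered. Assign each vertex $u$ to the least $i$ minimizing $d(u,c_i)-t_i$. The five classes are connected and contain their centres. If $v$ lies only in the balls $i$ and $j$, then shortest paths from $v$ to $c_i$ and $c_j$ stay in classes $i$ and $j$. This gives a $K_5$ minor, a contradiction. The claim follows, and the Lov\'asz local lemma lets us avoid all the events.

Assign $v$ to the centre minimizing $d(v,c)-\theta_c$, provided that the minimum is at most $0$. Each resulting cluster is spanned by a tree of radius at most $R$. The unassigned vertices include no centre, so each component they induce lies in a disk. Let $F$ consist of the trees of the clusters and spanning trees of these components.

A walk of length at most $r$ meets at most $s$ clusters, by (ii). Between its first and last visits to a cluster, we may reroute it through the tree of that cluster. This preserves its homotopy class, since $r+2R<w$. We may likewise reroute each passage through an unassigned component. At most $2s+2$ edges outside $F$ remain. Now divide the given closed walk into $O(l/r)$ such walks.
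\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
Let $G$ have facewidth at least $w$, and take $F$ from Lemma~\ref{lem:forest}. Theorem~\ref{thm:cut}, applied to $G/F$, gives a cut system which avoids $F$ and crosses each other edge at most $k=g^{1/6+o(1)}$ times. A thin neighbourhood of it consists of disjoint annuli and M\"obius bands, which we call \defn{strips}. Let $C_1,\dots,C_g$ be their boundary circles. These are noncontractible.

A noncontractible closed curve $D$ is homotopic to a closed walk in $G$ of length between $w$ and $\crs(G,D)$. Hence
\[
\sum_i\mincr(C_i,D)=O\Bigl(\frac{k\log^2(gw)}{w}\Bigr)\crs(G,D).
\]
For a suitable $w=g^{1/6+o(1)}$, the hypothesis of Theorem~\ref{thm:schrijver} holds. Homotopic systems of disjoint noncontractible circles are isotopic, up to the order of parallel circles~\cite{Epstein}. So there are disjoint strips, bounded by cycles of $G$, whose removal leaves $\surface_g$.

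As in~\cite{Clinch}, we finish by making the strips minimal. Choose them to contain as few faces as possible, and let $Q$ be one of them. A chord of $Q$ is an interior edge with both ends on the boundary. No chord cuts off a disk from $Q$, since that disk could be removed. The triangle of $Q$ on a boundary edge has its third vertex on the boundary, since otherwise that triangle could be removed.

Thus $Q$ has chords, and they cut it into disks, each with exactly two chord sides. Since $G$ is simple, each of these disks also has a boundary edge. It is therefore the triangle on that edge. So no strip has an interior vertex, and the remaining faces form a spanning triangulated $\surface_g$.
\end{proof}

%============================================================================
\section{Triangulations without spanning spheres with holes} \label{sec:lower}
%============================================================================

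Here we prove Theorem~\ref{thm:lower}. Ribbon graphs in this section may be nonorientable. The following count, in the spirit of~\cite{GPY}, also shows that the exponent in Theorem~\ref{thm:cut} is optimal.

\begin{lem} \label{lem:count}
Every closed surface of large Euler genus $g$ has a cellularly embedded cubic graph of load $\Omega(g^{1/6})$.
\end{lem}

\begin{proof}
We count cubic ribbon graphs with $2g$ vertices and two faces. For even $g$, there are $(2g-1)!!/(g+1)$ diagrams with $g$ chords~\cite{HZ}. For the nonorientable surface, take any of the $(2g-1)!!$ matchings and attach its chords one at a time, each with the twist that keeps a single outer face. In both cases we obtain $g^ge^{-O(g)}$ different ribbon graphs.

Suppose that such a graph $X$ has load at most $k$. Take a minimal planarizing set of this load, and pull it tight, so that no circle leaves a vertex by the half-edge through which it entered. Cutting along it gives a connected planar ribbon graph $X'$ with $g+2$ faces and at most $6gk$ edges. It is a subdivision of a cubic graph with $3g$ edges. We recover $X$ by gluing $p$ pairs of faces of equal length, for some $p \leq g/2$, and gluing some other faces to themselves antipodally.

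There are $e^{O(g)}$ choices for the planar cubic graph, and $e^{O(g)}g^{g/2}$ choices for the pattern of gluing. The lengths of the faces are linearly independent functions of the $3g$ edge lengths. Indeed, in a linear relation the coefficients on the two sides of an edge sum to zero, and going around a cubic vertex shows that they vanish. So the equalities between paired faces determine $p$ edge lengths from the others. This leaves at most $\binom{6gk}{3g-p} \leq e^{O(g)}k^{3g-p}$ choices for the lengths. By the inequality of arithmetic and geometric means, there are at most $e^{O(g)}k^p$ ways to align the paired faces.

Thus at most $e^{O(g)}g^{g/2}k^{3g}$ of our graphs have load at most $k$. If all of them do, then $k=\Omega(g^{1/6})$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Take $X$ from Lemma~\ref{lem:count}, and an integer $k=\Omega(g^{1/6})$ with $4k<\lambda(X)$. Let $T$ be the dual of $X$. Its second barycentric subdivision $T''$ is a simplicial complex. Divide each triangle of $T''$ into $k^2$ triangles in the standard way, obtaining a triangulation $G_0$ in which each edge of $T$ is a path of length $4k$.

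A closed walk of length less than $k/3$ in $G_0$ lies in the open star of a vertex of $T''$, and so is contractible. Following~\cite{Clinch}, let $G$ be obtained from $G_0$ by inserting a vertex of degree three in every face. The new vertices create no shortcuts, so $G$ has facewidth at least $k/3$.

Suppose that $G$ contains a spanning triangulated sphere with holes $P$. In each face of $G_0$, at least one of the three triangles of $G$ belongs to $P$. Hence every triangle outside $P$ shares an edge with at most two other triangles outside $P$. As the complement of $P$ contains no vertex, its components are disks, annuli and M\"obius bands. The cores of the annuli and M\"obius bands form a planarizing set which crosses each edge of $G$ at most once. It crosses each edge of $T$ at most $4k$ times, contradicting $\lambda(X)>4k$.
\end{proof}

\end{document}
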